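\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=purple,urlcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{outcome}{Outcome}
\renewcommand{\theoutcome}{\Roman{outcome}}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
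\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\fp}{\mathfrak{p}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\ul}[1]{\underline{#1}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}

\title{Nagata Compactification in Logarithmic Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper determines which separated morphisms of finite type between Noetherian fine and saturated logarithmic schemes can be compactified. The only obstruction is ramification of the characteristic monoid at infinity. In particular, Nagata's theorem holds for Zariski logarithmic structures, and it holds in general after a logarithmic modification of the source.

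We give two applications in characteristic zero. Every strict toroidal embedding has an equisingular toroidal compactification; this was known under W\l odarczyk's extendability hypothesis. A pair has a resolution preserving its normal crossings locus exactly when the covers formed by the branches of the divisor are unramified.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Nagata's theorem realizes every separated scheme of finite type over a Noetherian base as an open subscheme of a proper one \cite{Nag62,Con07}. It underlies cohomology with compact support, duality, and the Hodge theory of open varieties. Logarithmic geometry has had to manage without it. Nakayama \cite[\S 5.4]{Nak97} and Park \cite{Par24} construct direct images with compact support from a compactification of the underlying morphism of schemes. Grosse-Kl\"onne \cite{GK04} works with the substitute notion of a logarithmic scheme with boundary. Achinger's Riemann--Hilbert correspondence relies on compactifications that are constructed only \'etale locally \cite[\S 2.2]{Ach23}.

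The strongest global result known to us is due to W\l odarczyk \cite[Theorem 2.2.14]{Wlo22}. He compactifies strict toroidal embeddings in characteristic zero that are \emph{extendable}, a condition on the restriction of toroidal Cartier divisors to neighbourhoods of strata. In general a logarithmic structure may have very few global sections, and its direct image on a compactification need not have charts. To our knowledge, the following question has remained open even for strict toroidal embeddings.
\begin{center}
\fbox{\parbox{0.9\linewidth}{\centering\medskip Which logarithmic schemes can be compactified?\medskip}}
\end{center}

One obstruction is familiar from Koll\'ar's discussion of the pinch point \cite[Paragraph 8]{Kol08}: the branches of a divisor may be permuted as one travels around a point at infinity. We show that nothing else can go wrong.

\begin{outcome}\label{out:one}
We give a necessary and sufficient condition for a morphism of logarithmic schemes to be compactifiable, over any Noetherian base.
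\end{outcome}

\begin{outcome}\label{out:two}
In characteristic zero, we compactify all strict toroidal embeddings, and all normal crossings pairs for which the obstruction vanishes, without introducing new singularities.
\end{outcome}

Theorems \ref{thm:nagata} and \ref{thm:extension} concern Outcome \ref{out:one}, and Theorems \ref{thm:toroidal} and \ref{thm:nc} concern Outcome \ref{out:two}.

\subsection{Compactifying logarithmic morphisms}
A \emph{compactification} of a morphism $X\to S$ of fine and saturated (fs) logarithmic schemes is a factorization
\[
X\lhook\joinrel\longrightarrow \ov{X}\longrightarrow S
\]
in which $\ov X$ is fs, the first map is a strict open immersion, and the second is proper on underlying schemes.

Let $U\to Y$ be a morphism of schemes and $M$ an fs logarithmic structure on $U$, with characteristic monoid $\ov M=M/\cO_U^\times$. We call $M$ \emph{unramified over $Y$} if the following holds. For every strictly henselian valuation ring $R$ over $Y$, with fraction field $K$, and every $Y$-morphism $\Spec K\to U$, the pullback of $\ov M$ to the \'etale site of $\Spec K$ is constant. This is automatic when $M$ is \emph{Zariski}, meaning that it has charts Zariski locally.

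\begin{maintheorem}\label{thm:nagata}
A separated morphism of finite type $X\to S$ between Noetherian fs logarithmic schemes has a compactification if and only if $M_X$ is unramified over $\ul S$. If $M_X$ and $M_S$ are Zariski, then a compactification exists and may be chosen Zariski.
\end{maintheorem}

The condition can fail for a smooth affine threefold with a normal crossings divisor; see Example \ref{ex:pinch}. It can always be arranged by a modification.

\begin{maincorollary}\label{cor:barycentric}
Let $X\to S$ be any separated morphism of finite type between Noetherian fs logarithmic schemes, and let $X'\to X$ be the barycentric subdivision. Then $X'\to S$ has a compactification.
\end{maincorollary}

Theorem \ref{thm:nagata} follows from an extension theorem. Recall that a blow-up of $Y$ is \emph{$U$-admissible} if its centre is disjoint from the open subscheme $U$.

\begin{maintheorem}\label{thm:extension}
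Let $U$ be an open subscheme of a Noetherian scheme $Y$. Let $M$ and $M_0$ be fs logarithmic structures on $U$ and $Y$ respectively, and let $M_0|_U\to M$ be a morphism. If $M$ is unramified over $Y$, then there is a $U$-admissible blow-up $b\colon Y'\to Y$ such that $M$ extends to an fs logarithmic structure $N$ on $Y'$ and the given morphism extends to $b^*M_0\to N$. If $M$ and $M_0$ are Zariski, then $N$ may be chosen Zariski.
\end{maintheorem}

\subsection{Toroidal embeddings and normal crossings}
Let $k$ be a field of characteristic zero. By a \emph{strict toroidal embedding} we mean a variety with a Zariski fs logarithmic structure that is logarithmically smooth over $k$. Write $\AA_P=\Spec k[P]$ with its toric logarithmic structure.

\begin{maintheorem}\label{thm:toroidal}
Every strict toroidal embedding $X$ over $k$ is a strict open subscheme of a proper strict toroidal embedding $\ov X$ such that $X\subset \ov X$ is \'etale locally modelled on
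\[
\AA_P\times \mathbb{G}_m^{s}\times\AA^{d-s}\ \subset\ \AA_P\times \AA^{d},
\]
where $P$ is a stalk of $\ov M_X$. One can take for $\ov X$ an $X$-admissible blow-up of any given proper variety containing $X$ as a dense open subset.
\end{maintheorem}

This removes the extendability hypothesis from \cite[Theorem 2.2.14]{Wlo22}. Adding the boundary divisor to the logarithmic structure gives a good compactification in the sense of \cite[\S 2.2]{Ach23}, now globally.

Resolutions preserving the \emph{simple} normal crossings locus always exist \cite{Sza94,BM12}, but resolutions preserving the normal crossings locus need not \cite{Kol08}. Recent work treats arbitrary pairs by allowing higher pinch points or by passing to stacks \cite{AT26,BB26,Wlo26}. Our last result says exactly when neither is needed.

Let $D$ be a reduced divisor on a variety $Y$ over $k$, and let $U\subset Y$ be the open set on which $Y$ is smooth and $D$ has normal crossings. Let $Z_r\subset U$ be the locus where $D$ has exactly $r$ geometric branches, and let $H_r\to Z_r$ be the \'etale cover of degree $r$ formed by these branches. Choose any resolution $W_r$ of the closure of $Z_r$ in $Y$ that is an isomorphism over $Z_r$.

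\begin{maintheorem}\label{thm:nc}
The following are equivalent.
\begin{enumerate}
\item There is a proper birational morphism $Y'\to Y$, an isomorphism over $U$, such that $Y'$ is smooth and $\ov{D\cap U}\cup(Y'\smallsetminus U)$ is a normal crossings divisor.
\item For every $r$, the cover $H_r$ extends to a finite \'etale cover of $W_r$.
\end{enumerate}
\end{maintheorem}

Unlike the algorithms of \cite{Wlo22,Wlo26}, our construction involves choices, and we claim no functoriality. For toroidal embeddings that are neither strict nor normal crossings, Theorem \ref{thm:nagata} applies, but we do not prove that the compactification can be taken logarithmically smooth.

\subsection{Tubes and models}
The proof of Theorem \ref{thm:extension} has two parts. In Section \ref{sec:tubes} we ignore $M_0$, and we allow $M$ to be replaced by the substructure with characteristic monoid $n\ov M$. We extend this substructure to a thin tube around the closure of the deepest stratum. The tube makes that stratum proper without raising the rank, so we can delete the stratum and induct.

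In Section \ref{sec:models} we enlarge the result by adding divisors at infinity and subdividing cones. Up to a multiple, these two operations produce every local section of the direct image of $M$. This lets us recover both $M$ and the map from $M_0$. In Section \ref{sec:toroidal} we check that thin tubes around smooth strata are toroidal.

\subsection{Origin of the methods}
We use the flattening theorem of Raynaud and Gruson \cite{RG71} throughout. Working on the limit of all admissible blow-ups follows the treatments of Nagata's theorem by Fujiwara--Kato \cite{FK18} and Temkin \cite{Tem11}, where the local rings of Lemma \ref{lem:rings} are also described. Our tubes are affine blow-ups, in the spirit of the tubes of rigid geometry. Compatible subdivisions of cones go back to \cite{KKMS73}, and our use of barycentres to cope with monodromy follows \cite{ACMW17}.

\subsection*{Conventions}
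We abbreviate logarithmic to log, and refer to \cite{Kat89,Ogu18} for background. Log structures live on the \'etale site, are written additively, and have structure map $\alpha$. They are fs, with the exception of the direct image $\cM$ of Section \ref{sec:limitlog}. The \emph{rank} of $M$ at a point is the rank of the stalk of $\ov M^{\gp}$. A chart is \emph{neat} at a geometric point if it maps isomorphically to the stalk of $\ov M$ there. For $n\geq1$, we write $M^{(n)}\subset M$ for the preimage of $n\ov M$; this is an fs log structure with characteristic monoid isomorphic to $\ov M$. \'Etale morphisms between schemes are of finite type. A variety is an integral separated scheme of finite type over a field.

\section{Admissible blow-ups and their limit}\label{sec:limit}

This section describes the direct image of a log structure on the limit of all admissible blow-ups.

\subsection{Admissible blow-ups}
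Let $U$ be open in a Noetherian scheme $Y$. Admissible blow-ups are closed under composition and form a cofiltered system \cite[080L, 080N]{Stacks}. After blowing up the complement of $U$, we may and do assume that $U$ is the complement of an effective Cartier divisor $\partial$. We also write $\partial$ for its pullback to an admissible blow-up $Y'$, and $z$ for a local equation of $\partial$. For a $Y$-scheme $V$ we write $V_U$ and $V_{Y'}$ for its base changes.

We recall the flattening theorem \cite[Th\'eor\`eme I.5.2.2]{RG71}. If $V\to Y$ is of finite type and $F$ is a coherent sheaf on $V$ that is flat over $U$, then the strict transform of $F$ is flat over $Y'$ for some admissible blow-up $Y'$.

\begin{lemma}\label{lem:RG}
Let $V\to Y$ be \'etale. In each of the following cases there is an admissible blow-up $Y'$ of $Y$ with the stated property.
\begin{enumerate}
\item\label{RG1} Given a proper morphism $V'\to V$ that is an isomorphism over $V_U$, the map $V_{Y'}\to V$ factors uniquely through $V'$.
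\item\label{RG2} A given line bundle on $V_U$ extends to $V_{Y'}$.
\item\label{RG3} A given locally constant function on $V_U$ extends to a locally constant function on $V_{Y'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For \eqref{RG1}, flatten $V'$ over $Y$. The strict transform is flat over $V_{Y'}$, because $V_{Y'}$ is \'etale over $Y'$. It is also proper over $V_{Y'}$, and an isomorphism over the schematically dense open $V_U$. It is therefore finite locally free of degree one. Uniqueness follows from density. For \eqref{RG2}, flatten a coherent extension of the line bundle. For \eqref{RG3}, apply \eqref{RG1} to the disjoint union of the schematic closures of the level sets.
\end{proof}

Let $Z\subset U$ be a closed subscheme with schematic closure $\ov Z$. Every admissible blow-up of $\ov Z$ is the closure of $Z$ in the blow-up of $Y$ with the same centre. Thus we may apply Lemma \ref{lem:RG} to $\ov Z$ at the cost of blowing up $Y$.

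\subsection{The limit topos}
Let $\fY$ be the limit of the \'etale topoi of the admissible blow-ups of $Y$ \cite[VI.8]{SGA4}. Concretely, an object of its site is a scheme $V$ \'etale over some $Y'$, identified with its base changes to further blow-ups. Covers are finite jointly surjective families. A compatible system of sheaves $F_{Y'}$ gives a sheaf on $\fY$ with sections $\operatorname{colim}F_{Y''}(V_{Y''})$ over $V$. In particular, $\fY$ has a structure sheaf $\cO$. The part of $\fY$ over $U$ is the \'etale topos of $U$.

A \emph{point} $v$ of $\fY$ is a compatible system of geometric points of the $Y'$. We use the following compactness principle repeatedly.

\begin{lemma}\label{lem:compact}
Let $V$ be an object of the site, and let $Z_{Y'}\subset V_{Y'}$ be an inverse system of closed subsets. Choose a neighbourhood of each point of $\lim Z_{Y'}$. Then finitely many of these neighbourhoods cover $Z_{Y'}$ for some $Y'$.
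\end{lemma}
\begin{proof}
Otherwise, the parts of the $Z_{Y'}$ missed by finite subfamilies form a cofiltered system of nonempty Noetherian schemes. Its limit is nonempty as a topological space \cite[0A2W]{Stacks}, which is a contradiction.
\end{proof}

In particular, statements about sheaves on $\fY$ can be checked on stalks. For a point $v$, put
\[
A=\cO_v=\operatorname{colim}\cO^{\mathrm{sh}}_{Y',v},\qquad B=A[1/z].
\]
The ring $A$ is strictly henselian, and $z$ is a nonzerodivisor in it. The scheme $\Spec B$ is the limit of the $V_U$ as $V$ runs over affine neighbourhoods of $v$. So finitely presented data on $\Spec B$ spread out to some $V_U$.

\begin{lemma}\label{lem:rings}
The ring $B$ is local and henselian, and its maximal ideal $\fp$ lies in $A$. The quotient $R_v=A/\fp$ is a strictly henselian valuation ring with fraction field $K_v=B/\fp$. In particular, $B^\times/A^\times=K_v^\times/R_v^\times$.
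\end{lemma}
\begin{proof}
If $z$ is a unit, then $A=B$ and $R_v=K_v$. Assume that $z$ is not a unit. For $a\in A$ and $l\geq 0$, Lemma \ref{lem:RG}\eqref{RG1} applied to the blow-up of $(a,z^l)$ shows that this ideal of $A$ is principal. As $A$ is local, the ideal is generated by $a$ or by $z^l$. Hence every element of $B$ either lies in $A$ or has an inverse in $A$.

If $b$ is a nonunit of $B$, then so is $b/z^l$ for every $l$. Thus $b$ lies in $\fp:=\bigcap_l z^lA$, which is a proper ideal of $B$. So $B$ is local with maximal ideal $\fp$, and $A/\fp$ is a valuation ring of $B/\fp$. It is strictly henselian because $A$ is. Finally, $(A,\fp)$ is a henselian pair. This property depends only on the nonunital ring $\fp$ \cite[09XI]{Stacks}, so $B$ is henselian.
\end{proof}

Write $j$ for the inclusion of $U$, and set $\Gamma=j_*\cO_U^\times/\cO^\times$. Its stalk $\Gamma_v$ is the value group of $R_v$. Let $\Gamma^+\subset\Gamma$ be the subsheaf of elements that are nonnegative at every point. A global section of $\Gamma^+$ is an effective Cartier divisor supported on $\partial$ in some $Y'$. We call it a \emph{boundary divisor}.

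\begin{lemma}\label{lem:global}
Every element of $\Gamma_v^+$ is the germ of a boundary divisor.
\end{lemma}
\begin{proof}
Assume that $v$ lies over $\partial$, since otherwise $\Gamma_v=0$. Let $A_0$ be the colimit of the Zariski local rings at $v$, so that $A=A_0^{\mathrm{sh}}$. The previous proof shows that $R_0=A_0/\fp_0$ is a valuation ring, where $\fp_0=\bigcap z^lA_0$. The ring $A/\fp_0A=R_0^{\mathrm{sh}}$ is a valuation ring with the same value group \cite[0ASK]{Stacks}. It is therefore $z$-adically separated, and so equals $R_v$.

A given element of $\Gamma^+_v$ is thus represented by some $a\in A_0$ dividing a power $z^l$. Spread $a$ out to a Zariski neighbourhood in some $Y'$, and extend the ideal $(a)$ to a coherent ideal on $Y'$ containing $\cO(-l\partial)$. Blowing up this ideal produces the required divisor.
\end{proof}

\subsection{Logarithmic structures in the limit}\label{sec:limitlog}
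Fix a log structure $M$ on $U$ that is unramified over $Y$. Its direct image is
\[
\cM=j_*M\times_{j_*\cO_U}\cO,\qquad \ov\cM=\cM/\cO^\times.
\]
This is a log structure on $\fY$, usually without charts. For a log structure $N$ on $Y'$, a morphism from the pullback of $N$ to $\cM$ is the same as a morphism $N|_U\to M$.

By Lemma \ref{lem:rings}, the pullback of $\ov M$ to $\Spec K_v$ is constant. We denote its value by $P_v$.

\begin{lemma}\label{lem:stalk}
Let $v$ be a point of $\fY$.
\begin{enumerate}
\item\label{stalk1} There is an exact sequence $0\to\Gamma_v\to\ov\cM_v^{\gp}\to P_v^{\gp}\to0$. The monoid $\ov\cM_v$ is the union of $\Gamma_v^+$ and the preimage of $P_v\smallsetminus\{0\}$. In particular, it is sharp and saturated, and its group is torsion free.
\item\label{stalk2} There are a neighbourhood $V$ of $v$ and a homomorphism $P_v\to\cM(V)$ that is a chart for $M$ on $V_U$ and lifts the identity of $P_v$.
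\end{enumerate}
\end{lemma}
\begin{proof}
The stalk of $j_*M$ is $M(B)$. Since $B$ is henselian, $\ov M(B)=\ov M(K_v)=P_v$. Since $B$ is local, $M(B)$ is an extension of $P_v$ by $B^\times$. An element with nonzero image in $P_v$ is sent by $\alpha$ into $\fp\subset A$, so it lies in $\cM_v$. An element of $B^\times$ lies in $\cM_v$ exactly when its valuation is nonnegative. This proves \eqref{stalk1}.

As $P_v^{\gp}$ is free, the extension splits. A splitting lands in $\cM_v$ and is a chart on $\Spec B$, and it spreads out to give \eqref{stalk2}.
\end{proof}

\begin{lemma}\label{lem:descend}
Every fs log structure on $\fY$ is pulled back from some $Y'$. Every morphism between two such pullbacks is defined on a further admissible blow-up, and two morphisms that agree on $\fY$ agree on a further admissible blow-up.
\end{lemma}
\begin{proof}
Finitely generated monoids are finitely presented. Hence, on a finite cover carrying charts, a morphism is given by finitely many sections subject to finitely many equations. This proves the claims about morphisms. For objects, descend a finite family of charts, and then descend the gluing isomorphisms and the cocycle condition.
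\end{proof}

\begin{remark}\label{rem:zariski}
Sections \ref{sec:limit}--\ref{sec:models} have a Zariski variant, in which all log structures are Zariski and \'etale maps are replaced by disjoint unions of open immersions. The stalks of $\cO$ are then the rings $A_0$ above, and the word henselian is deleted from Lemma \ref{lem:rings}. The equality $\ov M(B)=P_v$ holds simply because $B$ is local. The arguments are otherwise unchanged, and all charts they produce are Zariski local.
\end{remark}

\section{Tubes around the deepest stratum}\label{sec:tubes}

In this section we extend $M^{(n)}$ to an admissible blow-up, for some $n$. Suppose that the maximal rank of $M$ is $r\geq1$, and let $Z\subset U$ be the reduced closed subscheme on which the rank is $r$. The sheaf $\ov M|_Z$ is locally constant. We write $\ov Z$ for the closure of $Z$ in whichever blow-up is under discussion.

\subsection{Atlases}
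We first choose charts along $\ov Z$ that agree up to units on $Y$, rather than merely up to units on $U$.

\begin{definition}\label{def:atlas}
An \emph{atlas} for $M$ on $Y$ consists of finitely many affine \'etale $Y$-schemes $V_i$ covering $\ov Z\cap\partial$, on which $\partial$ is principal, together with charts
\[
c_i\colon P_i\longrightarrow M(V_{i,U}),
\]
where $P_i$ is a sharp fs monoid of rank $r$. We impose two conditions.
\begin{enumerate}
\item The functions $\alpha c_i(p)$ are regular on $V_i$.
\item Every geometric point of $V_i\times_YV_j$ over $\ov Z\cap\partial$ has an \'etale neighbourhood $W$ and an isomorphism $\theta\colon P_i\to P_j$ with $c_i(p)-c_j(\theta p)\in\cO^\times(W)$ for all $p$.
\end{enumerate}
\end{definition}

The isomorphism $\theta$ is determined by the geometric point. Indeed, that point is a specialization of a point of $Z$, where both charts are neat. An atlas pulls back to any admissible blow-up, after refining the cover by affines.

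\begin{proposition}\label{prop:atlas}
For some $n\geq1$, the log structure $M^{(n)}$ has an atlas on an admissible blow-up of $Y$. One can take $n=1$ if the stalks of $\ov M$ are free, or if $\ov M$ is constant on each connected component of $Z$.
\end{proposition}
\begin{proof}
Let $H\to Z$ be the finite \'etale cover whose geometric fibres are the sets of irreducible elements in the stalks of $\ov M$. There is a tautological surjection of local systems $\pi\colon\ZZ^H\to\ov M^{\gp}|_Z$. After tensoring with $\QQ$, it has a canonical section, with image orthogonal to $\ker\pi$ for the standard inner product. Clearing denominators gives
\[
t\colon \ov M^{\gp}|_Z\longrightarrow\ZZ^H\qquad\text{with}\qquad \pi\circ t=n.
\]
In the two special cases $\pi$ itself splits, and we take $n=1$. Let $L$ be the $\mathbb{G}_m$-torsor on $H$ consisting of lifts to $M|_H$ of the tautological section of $\ov M|_H$.

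\medskip\noindent\textbf{Step 1: the limit of the closures.}
Let $\fZ$ be the limit of the closures of $Z$ in the admissible blow-ups. A point $v$ lies in $\fZ$ exactly when $\Spec K_v$ maps to $Z$. One implication holds by specialization. For the other, suppose that $\Spec K_v$ misses $Z$. Then the local scheme $\Spec B$ misses $Z$, hence so does $V_U$ for some neighbourhood $V$, and then $V$ misses $\ov Z$.

\medskip\noindent\textbf{Step 2: extending $H$ and $L$.}
By Lemmas \ref{lem:stalk}\eqref{stalk2} and \ref{lem:compact}, after a blow-up we can cover $\ov Z$ by finitely many \'etale $V$ such that $H$ is trivialized over the preimage of $Z$ in each. The transition functions are locally constant. By Lemma \ref{lem:RG}\eqref{RG3}, they extend over $\ov Z$ after a further blow-up, and the cocycle condition persists by density. Thus $H$ extends to a finite \'etale cover $\ov H\to\ov Z$. By Lemma \ref{lem:RG}\eqref{RG2}, we may also assume that $L$ extends to a $\mathbb{G}_m$-torsor $\ov L$ on $\ov H$.

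\medskip\noindent\textbf{Step 3: preferred lifts.}
Let $v\in\fZ$, and let $h\in P_v$ be irreducible. Then $h$ is a $K_v$-point of $H$, and it extends to an $R_v$-point of $\ov H$. The trivializations of $\ov L$ over $R_v$ form an $R_v^\times$-orbit of lifts of $h$ to $M(K_v)$. By Lemma \ref{lem:rings},
\[
M(K_v)/R_v^\times=M(B)/A^\times,
\]
so this orbit is an element $\ell_v(h)\in\ov\cM_v$ lifting $h$. Define
\[
s_v(p)=\sum_h t(p)_h\,\ell_v(h)\qquad(p\in P_v).
\]
This lifts $np$. By Lemma \ref{lem:stalk}\eqref{stalk1}, it defines a homomorphism $s_v\colon P_v\to\ov\cM_v$.

\medskip\noindent\textbf{Step 4: spreading out.}
Choose an affine neighbourhood $V$ of $v$ as in Lemma \ref{lem:stalk}\eqref{stalk2}. Its chart identifies $P_v$ with $P_w$ for every point $w$ of $V$ in $\fZ$. After shrinking $V$, we may assume that $\ov H$ is split by the sections $h$, that $\ov L$ is trivial on each of them, and that $t$ is given by a constant matrix. We may also choose $\lambda_h\in M(V_U)$ representing $\ell_v(h)$ and lifting the section $h$ of $\ov M$.

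Over $Z$, the section $\lambda_h$ differs from a trivialization of $\ov L$ by a function. Lift this function to $u_h\in\cO(V_U)$. The image of $u_h$ in $K_v$ lies in $R_v^\times$, so $u_h\in A^\times$. After shrinking, $u_h$ is a unit on $V$. Then $\lambda_h$ represents $\ell_w(h)$ for \emph{every} point $w$ of $V$ in $\fZ$.

Put $c(p)=\sum_h t(p)_h\lambda_h$. This is a chart for $M^{(n)}$ on $V_U$, and it represents $s_w$ at each such $w$. Shrinking once more makes the functions $\alpha c(p)$ regular on $V$. By Lemma \ref{lem:compact}, finitely many of these $V$ cover $\ov Z$ on some blow-up.

At a point $w\in\fZ$ of an overlap, both charts represent $s_w$. Under the isomorphisms $P_i\cong P_w\cong P_j$, they therefore differ by elements of $\cO_w^\times$, and hence by units on a neighbourhood of $w$. Applying Lemma \ref{lem:compact} to the overlaps gives the second condition of Definition \ref{def:atlas} on a further blow-up.
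\end{proof}

\subsection{The tube}
Suppose now that $M$ has an atlas on $Y$. For a sharp fs monoid $P$, let $e\colon P\to\NN$ be the sum of the primitive generators of the rays of the dual cone. It is positive on $P\smallsetminus\{0\}$ and is preserved by isomorphisms.

\begin{construction}\label{con:tube}
Fix an integer $\mu\gg0$, and regard the equation $z$ of $\partial$ on $V_i$ as a unit of $M(V_{i,U})$. Define a new chart for $M$ and a subring of $\cO(V_{i,U})$ by
\[
c_i^\mu(p)=c_i(p)-\mu e(p)\,z,\qquad \cA_i=\cO(V_i)\Bigl[\frac{\alpha c_i(p)}{z^{\mu e(p)}}:p\in P_i\Bigr].
\]
Let $T_i=\Spec\cA_i$, with the log structure $N_i$ associated to $\alpha c_i^\mu\colon P_i\to\cA_i$. The complement of $\partial$ in $T_i$ is $V_{i,U}$, and there $N_i$ is identified with $M$.
\end{construction}

\begin{proposition}\label{prop:tube}
For $\mu\gg0$, the $(T_i,N_i)$ glue with $(U,M)$ to a log scheme $(T,N)$, called the \emph{tube}, with the following properties.
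\begin{enumerate}
\item\label{tube1} The scheme $T$ is open in an admissible blow-up $Y_1$ of $Y$, and $T\smallsetminus U$ maps into $\ov Z\cap\partial$.
\item\label{tube2} The rank of $N$ is at most $r$, and the locus $Z_T$ of rank $r$ is closed in $Y_1$.
\item\label{tube3} The log structure $N$ is unramified over $Y$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $J\subset\cO(V_i)$ be the ideal of $\ov Z$, and let $I$ be the ideal generated by $\alpha c_i(P_i\smallsetminus\{0\})$. They have the same radical after inverting $z$, so $z^aJ^a\subset I$ for some $a$. Since $I\subset z^\mu\cA_i$, we have $J^a\subset z\cA_i$ once $\mu>a$. Hence the locus $z=0$ in $T_i$ maps into $\ov Z\cap\partial$.

View the $\cA_i$ as subalgebras of $j_*\cO_U$. Away from $\ov Z\cap\partial$ they equal $j_*\cO_U$, by the previous paragraph. Near $\ov Z\cap\partial$ they agree on overlaps, by the definition of an atlas. So they glue to a quasi-coherent $\cO_Y$-algebra $\cA\subset j_*\cO_U$ of finite type, and we put $T=\Spec_Y\cA$.

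On each $W$ of Definition \ref{def:atlas}, the charts $c_i^\mu$ and $c_j^\mu\theta$ differ by units. This gives an isomorphism $N_i\cong N_j$ over $T\times_YW$, which restricts to the identity of $M$ over $U$. These isomorphisms agree with one another and satisfy the cocycle condition. Over $U$ this is clear, and at the remaining points it follows from the uniqueness of $\theta$. This defines $N$.

Choose a coherent submodule $F\subset\cA$ that contains $1$ and generates $\cA$ as an algebra. For large $l$, the sheaf $F(-l\partial)$ is an ideal of $\cO_Y$ containing $\cO(-l\partial)$. Then $T$ is the open subset of the blow-up of this ideal on which $\cO(-l\partial)$ generates it. This proves \eqref{tube1}.

The rank bound is clear. In $T_i$, the locus $Z_T$ is cut out by $\alpha c_i^\mu(P_i\smallsetminus\{0\})$, and $\cO(V_i)$ surjects onto the corresponding quotient of $\cA_i$. Over the complement of $\ov Z\cap\partial$, the locus $Z_T$ is just $Z$, which is closed there. Thus $Z_T\to Y$ is a closed immersion, and \eqref{tube2} follows because $Y_1\to Y$ is separated.

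For \eqref{tube3}, let $R$ be a strictly henselian valuation ring over $Y$ with a map $\Spec K\to T$ over $Y$. If this map lands in $U$, use the hypothesis on $M$. Otherwise $\Spec R$ maps into the closed set $\ov Z\cap\partial$, and so lifts to some $V_i$. Then $\Spec K$ lifts to $T_i$, where $N$ has a chart.
\end{proof}

\subsection{Extension up to a multiple}

\begin{proposition}\label{prop:multiple}
Let $U$ be open in a Noetherian scheme $Y$, and let $M$ be a log structure on $U$ that is unramified over $Y$. For some $n\geq1$, the log structure $M^{(n)}$ extends to an admissible blow-up of $Y$.
\end{proposition}
\begin{proof}
Induct on the maximal rank $r$, the case $r=0$ being trivial. By Propositions \ref{prop:atlas} and \ref{prop:tube}, some $M^{(n)}$ extends to a tube $(T,N)$ inside an admissible blow-up $Y_1$. The restriction of $N$ to $T\smallsetminus Z_T$ has smaller rank, and it is unramified over the open subscheme $Y_1\smallsetminus Z_T$.

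By induction, the restriction of some $N^{(n')}$ extends to a blow-up of $Y_1\smallsetminus Z_T$ whose centre is contained in $Y_1\smallsetminus T$. That centre is closed in $Y_1$. Blow it up in $Y_1$, and glue the extension to $N^{(n')}$ on $T$. The result extends $M^{(nn')}$.
\end{proof}

\section{Logarithmic compactifications}\label{sec:models}

In this section we remove the multiple from Proposition \ref{prop:multiple} and take the base into account. We keep the notation of Section \ref{sec:limit}.

\subsection{Models}

\begin{definition}
A \emph{model} of $M$ is an fs log structure $\cN$ on $\fY$ with a morphism $\cN\to\cM$ such that $\ov\cN|_U\to\ov M$ is Kummer. That is, this map is injective, and every germ of $\ov M$ has a positive multiple in its image. A \emph{refinement} of $\cN$ is a model $\cN'$ with a morphism $\cN\to\cN'$ over $\cM$.
\end{definition}

Models exist by Proposition \ref{prop:multiple}. We write $Q=\ov\cN$, and $g\colon Q\to\ov\cM$ for the induced map. Since $g$ comes from a morphism of log structures, $g(q)=0$ implies $q=0$.

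For a point $v$, let $F_v\subset Q_v$ be the face of elements with trivial image in $P_v$. Realize $\cN$ on some $Y'$ by Lemma \ref{lem:descend}. Then $Q_v/F_v$ is the characteristic monoid at $\Spec K_v$, which is a point of $U$. Therefore
\begin{equation}\label{eq:kummer}
Q_v/F_v\longrightarrow P_v\quad\text{is Kummer.}
\end{equation}

The simplest refinement \emph{adds a boundary divisor} $D$. We take the direct sum, over $\cO^\times$, of $\cN$ and the log structure defined locally by the chart $\NN\to\cO$ sending $1$ to an equation of $D$. This changes nothing over $U$, and the new $Q$ has a global section $d$ with $g(d)=D$.

\subsection{Refinement by subdivision}
We will need subdivisions that are prescribed locally, defined globally, and trivial over $U$. A \emph{marked cone} is a strictly convex rational polyhedral cone $\sigma$, spanning its lattice, together with a linear function $\delta\geq0$. Faces inherit a marking. Call a subdivision of $\sigma$ \emph{admissible} if it does not subdivide the face $\{\delta=0\}$.

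\begin{lemma}\label{lem:cones}
Suppose we are given admissible subdivisions of finitely many marked cones. Then one can assign an admissible subdivision $\sigma'$ to every marked cone $\sigma$, compatibly with isomorphisms and with passage to faces, so as to refine the given subdivisions.
\end{lemma}
\begin{proof}
There are finitely many isomorphisms from $\sigma$ onto faces of the given marked cones. Each induces a subdivision of $\sigma$; let $s(\sigma)$ be their common refinement. It is invariant under isomorphisms, and it is trivial when $\delta=0$ on $\sigma$. For a face $\tau\subset\sigma$, the subdivision $s(\tau)$ refines $s(\sigma)|_\tau$.

Define $\sigma'$ by induction on dimension. If $\delta=0$ on $\sigma$, do not subdivide. Otherwise, cone off the subdivision already constructed on the boundary from the barycentre of $\sigma$, which is the sum of its primitive ray generators. Let $\sigma'$ be the common refinement of the result and $s(\sigma)$. On a proper face $\tau$ this restricts to $\tau'$, because $\tau'$ refines $s(\tau)$ and hence $s(\sigma)|_\tau$.
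\end{proof}

\begin{lemma}\label{lem:subtract}
Let $\cN$ be a model, and let $D_1,\dots,D_s$ be boundary divisors. Suppose we are given finitely many triples $(V,q,l)$ with $q\in Q(V)$ and $g(q)-D_l\in\ov\cM(V)$. Then there is a refinement $\cN'$ with global sections $d_l$ of $Q'=\ov\cN{}'$ such that $g(d_l)=D_l$, and such that $q-d_l\in Q'(V)$ for each triple.
\end{lemma}
\begin{proof}
Add the divisors $D_l$, and put $\delta=\sum d_l$. This section vanishes over $U$. Realize all the data on a log scheme $(Y',N)$. Each geometric point $y$ of $Y'$ gives a marked cone $\sigma_y=\Hom(\ov N_y,\RR_{\geq0})$.

Cover each of the given $V$ by finitely many neat charts to which $q$ and the $d_l$ lift. Subdivide the cone of each chart by the hyperplane $q=d_l$. This is admissible, since $d_l=0\leq q$ on the face $\{\delta=0\}$. Apply Lemma \ref{lem:cones} to these subdivisions.

On an \'etale $Y'$-scheme $W$ with a neat chart to which $\delta$ lifts, the resulting subdivision defines a log modification $W'\to W$. It is proper, and it is an isomorphism over $U$ by admissibility. These modifications agree on overlaps, because the subdivisions are compatible with faces and isomorphisms. Take a finite cover of $Y'$ by such $W$. By Lemma \ref{lem:RG}\eqref{RG1}, there is an admissible blow-up $Y''$ such that each $W_{Y''}$ maps to $W'$. These maps are unique, so the pulled back log structures glue to a refinement $\cN'$.

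At a point $v$ of $V$, the cone dual to $Q'_v$ maps into one side of the hyperplane $q=d_l$. So $q-d_l$ or $d_l-q$ lies in $Q'_v$. In the second case, $g(d_l-q)$ and its negative both lie in the sharp monoid $\ov\cM_v$. Then $g(d_l-q)=0$, and so $d_l-q=0$. In both cases $q-d_l\in Q'_v$.
\end{proof}

The next proposition says that refinements approximate $\ov\cM$ rationally. Write $Q^{\gp}_\QQ=Q^{\gp}\otimes\QQ$, and let $Q_\QQ\subset Q^{\gp}_\QQ$ be the subsheaf of sections that locally have a positive multiple in $Q$.

\begin{proposition}\label{prop:approx}
Let $\cN$ be a model, and let $V$ be an object of the site.
\begin{enumerate}
\item\label{approx1} Every $m\in\ov\cM(V)$ lifts to $Q_\QQ$ after refining $\cN$ and passing to a finite cover of $V$.
\item\label{approx2} Two sections of $Q^{\gp}_\QQ$ over $V$ with the same image under $g$ become equal after refining $\cN$.
\end{enumerate}
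\end{proposition}
\begin{proof}
For \eqref{approx1}, let $v$ be a point of $V$. By \eqref{eq:kummer}, there are $n\geq1$ and $q\in Q_v$ such that $nm$ and $g(q)$ have the same image in $P_v$. By Lemmas \ref{lem:stalk} and \ref{lem:global},
\[
nm=g(q)+D'-D
\]
near $v$, for boundary divisors $D$ and $D'$. Finitely many such neighbourhoods cover $V$. Add the divisors $D'$, and apply Lemma \ref{lem:subtract} to the sections $q+d'$ and the divisors $D$. Then $(q+d'-d)/n$ lifts $m$.

For \eqref{approx2}, we may pass to a finite cover, since we can refine successively. Clearing denominators and differences, we may then assume that the sections $q,q'$ lie in $Q(V)$. At a point $v$ they have the same image in $P_v$. By \eqref{eq:kummer}, we have $q+f=q'+f'$ for some $f,f'\in F_v$. Then $g(f)=g(f')$ lies in $\Gamma^+_v$, so it equals a boundary divisor $D$ near $v$.

Take a finite cover by such neighbourhoods, and apply Lemma \ref{lem:subtract} to all the $f$ and $f'$. In the refinement, $f-d$ and $f'-d$ are sections of $Q'$ killed by $g$, so they vanish. Hence $f=f'$ and $q=q'$.
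\end{proof}

\subsection{Proofs of the compactification theorems}

\begin{proof}[Proof of Theorem \ref{thm:extension}]
Pull $M_0$ back to $\fY$. The given morphism over $U$ induces $M_0\to\cM$, and hence $\varphi\colon\ov M_0\to\ov\cM$. Start with any model $\cN$. We will refine it finitely many times, noting that each property we arrange persists under further refinement.

By Lemma \ref{lem:stalk}\eqref{stalk2}, we can choose a finite cover $\{V_i\}$ of $\fY$, fs charts $C_i\to M_0(V_i)$, and finite sets $\cS_i\subset\ov\cM(V_i)$ with two properties. First, $\cS_i$ generates $P_v$ at every point $v$ of $V_i$. Second, $\cS_i$ contains the images of a finite generating set of $C_i$. By Proposition \ref{prop:approx}\eqref{approx1}, after refining the model and the cover, every $m\in\cS_i$ has a lift $\widetilde m\in Q_\QQ(V_i)$.

\medskip\noindent\textbf{Step 1: lifting the base.}
By Proposition \ref{prop:approx}\eqref{approx2}, we may assume that the lifts of the generators of $C_i$ satisfy a finite set of defining relations. They then give a homomorphism $h_i\colon C_i\to Q_\QQ(V_i)$ lifting $\varphi$. An element of $C_i$ that vanishes in a stalk of $\ov M_0$ vanishes in the stalk of $\ov\cM$, and hence in that of $Q_\QQ$. So $h_i$ factors through $\ov M_0|_{V_i}$.

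On an overlap, $\ov M_0$ is generated by finitely many sections, and $gh_i=gh_j$. A further refinement therefore gives $h_i=h_j$. We obtain $h\colon\ov M_0\to Q_\QQ$ with $gh=\varphi$.

\medskip\noindent\textbf{Step 2: a global lattice.}
Let $\Lambda_i\subset Q^{\gp}_\QQ|_{V_i}$ be the subsheaf of groups generated by $Q^{\gp}$ and the $\widetilde m$ for $m\in\cS_i$. Fix $m\in\cS_i$. The set $\cS_j$ generates $P_v$ at each point of the overlap of $V_i$ and $V_j$. By Lemmas \ref{lem:stalk} and \ref{lem:global}, on each member of a finite cover of the overlap we have
\[
m=\sum_{m'\in\cS_j}a_{m'}\,m'+D'-D,
\]
with $a_{m'}\in\NN$ and with boundary divisors $D,D'$. Add these divisors, and apply Proposition \ref{prop:approx}\eqref{approx2} to obtain
\[
\widetilde m=\sum a_{m'}\,\widetilde m'+d'-d.
\]
After doing this for all $i$, $j$ and $m$, the $\Lambda_i$ glue to a subsheaf $\Lambda\subset Q_\QQ^{\gp}$.

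\medskip\noindent\textbf{Step 3: the extension.}
Put $Q^\sharp=\Lambda\cap Q_\QQ$. By construction $g(\Lambda)\subset\ov\cM^{\gp}$. Since $\ov\cM$ is saturated, $g(Q^\sharp)\subset\ov\cM$. Moreover, $h$ lands in $Q^\sharp$. Define
\[
\cN^\sharp=Q^\sharp\times_{\ov\cM}\cM.
\]
This is a log structure with characteristic monoid $Q^\sharp$. The map $h$, together with $M_0\to\cM$, gives a morphism $M_0\to\cN^\sharp$.

To see that $\cN^\sharp$ is fs, work near a point of $V_i$. Choose a neat chart $C$ for $\cN$ such that the $\widetilde m$ come from its rational cone $C_\QQ$. The monoid
\[
C^\sharp=\Bigl(C^{\gp}+\sum_{m\in\cS_i}\ZZ\,\widetilde m\Bigr)\cap C_\QQ
\]
is fs. At a nearby point $w$ we have $Q_w=C/F$ for a face $F$. Then $Q_w^\sharp$ is the quotient of $C^\sharp$ by the face spanned by $F$. So any local lift of $C^\sharp$ to $\cN^\sharp$ is a chart.

Over $U$ we have $\cM=M$. There the map $Q^\sharp\to\ov M$ is injective because $\cN$ is a model, and it is surjective by the choice of the $\cS_i$. Thus $\cN^\sharp|_U=M$. By Lemma \ref{lem:descend}, both $\cN^\sharp$ and the morphism from $M_0$ are defined on an admissible blow-up. The last assertion of the theorem follows from Remark \ref{rem:zariski}.
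\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nagata}]
Suppose that $\ov X$ is a compactification. Let $R$ be a strictly henselian valuation ring over $\ul S$, with an $\ul S$-morphism $\Spec K\to\ul X$. By properness, this extends to a map from $\Spec R$ to $\ov X$. The pulled back log structure has a chart on $\Spec R$, because $R$ is strictly henselian. So its characteristic monoid on $\Spec K$ is a quotient of a constant sheaf, and is therefore constant.

Conversely, use Nagata's theorem \cite{Con07} to embed $\ul X$ as an open subscheme of a proper $\ul S$-scheme $Y$. If $M_X$ is unramified over $\ul S$, then it is unramified over $Y$. Apply Theorem \ref{thm:extension}, with $M_0$ the pullback of $M_S$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:barycentric}]
Barycentric subdivision is compatible with faces and isomorphisms, and it defines a projective log modification \cite[\S 4]{ACMW17}. Take a point of $X'$ with values in any field. Its cone is a Galois-stable member of the barycentric subdivision of the cone at the image point in $X$. Its rays are barycentres of faces of distinct dimensions, so the Galois group fixes each of them. Thus the Galois action on the stalk of $\ov M_{X'}$ is trivial, and Theorem \ref{thm:nagata} applies.
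\end{proof}

\begin{example}\label{ex:pinch}
Give $X=\Spec\CC[x,y,z^{\pm1}]$ the log structure of the normal crossings divisor $x^2=zy^2$. This is the divisor of \cite[Paragraph 8]{Kol08}, with the plane through the pinch point removed. Take $R=\CC[[z]]$ and the $\CC((z))$-point with $x=y=0$. The Galois group exchanges the two generators of the stalk $\NN^2$. So $X\to\Spec\CC$ has no compactification, however singular we allow it to be.
\end{example}

\section{Toroidal compactifications}\label{sec:toroidal}

We now work over a field $k$ of characteristic zero and show that the tubes of Section \ref{sec:tubes} can be made toroidal. The only additional input is the following form of resolution of singularities \cite{Sza94}, \cite[\S 3]{BM12}.

\medskip\noindent\textbf{Resolution.} Let $W$ be a reduced separated $k$-scheme of finite type, $W^\circ\subset W$ a smooth dense open subscheme, and $\Delta\subset W^\circ$ a simple normal crossings divisor. Then there is a $W^\circ$-admissible blow-up $W'$ that is smooth and on which $\ov\Delta\cup(W'\smallsetminus W^\circ)$ is a simple normal crossings divisor.

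\subsection{Good triples}
The induction has to remember the boundary created at earlier stages.

\begin{definition}
Let $M$ be a log structure on a variety $U$, and let $\Delta\subset U$ be a reduced divisor. The triple $(U,M,\Delta)$ is \emph{good} if, \'etale locally, there is a strict \'etale morphism
\[
U\longrightarrow\AA_P\times\AA^d
\]
under which the irreducible components of $\Delta$ meeting the neighbourhood are the preimages of distinct coordinate hyperplanes of $\AA^d$. Here $P$ is a sharp fs monoid, and $\AA^d$ has the trivial log structure.
\end{definition}

By Kato's chart criterion \cite[Theorem 3.5]{Kat89}, the triple $(U,M,\emptyset)$ is good exactly when $(U,M)$ is log smooth. For a good triple, the deepest stratum $Z$ is smooth of codimension $r$, and $\Delta\cap Z$ is a simple normal crossings divisor on it. Moreover, $Z$ is cut out scheme-theoretically by the nonzero elements of a neat chart.

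\begin{theorem}\label{thm:good}
Let $U$ be a dense open subset of a variety $Y$, and let $(U,M,\Delta)$ be good. Assume that either
\begin{enumerate}
\item[(i)] $M$ is Zariski, or
\item[(ii)] the stalks of $\ov M$ are free and $M$ is unramified over $Y$.
\end{enumerate}
Then there are an admissible blow-up $Y'$ and an extension $N$ of $M$ to $Y'$ such that
\[
\bigl(Y',\,N,\,\ov\Delta\cup(Y'\smallsetminus U)\bigr)
\]
is good. Every stalk of $\ov N$ is isomorphic to a stalk of $\ov M$. In case (i), the log structure $N$ is Zariski.
\end{theorem}

\subsection{Thin tubes are good}

\begin{proposition}\label{prop:goodtube}
In the situation of Theorem \ref{thm:good}, suppose that the maximal rank is $r\geq1$. After an admissible blow-up, $M$ has an atlas whose tube $(T,N)$, for $\mu\gg0$, makes $(T,N,\ov\Delta\cup(T\smallsetminus U))$ a good triple.
\end{proposition}
\begin{proof}
\textbf{Step 1: preparing the stratum.}
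In case (i), the sheaf $\ov M|_Z$ is Zariski locally constant. It is therefore constant on each connected component of the smooth scheme $Z$. So in both cases Proposition \ref{prop:atlas} gives an atlas for $M$ itself. In case (i) we take a Zariski atlas, by Remark \ref{rem:zariski}.

Let $\Delta_l$ be the irreducible components of $\Delta$. By Lemma \ref{lem:RG}\eqref{RG2}, each $\cO(\Delta_l)$ extends after a blow-up. Twisting by a multiple of $\partial$, we obtain an effective Cartier divisor $E_l$ on $Y$ that restricts to $\Delta_l$. By Lemma \ref{lem:RG}\eqref{RG3}, we may also assume that for each $l$ the connected components of $\Delta_l\cap Z$ have disjoint closures.

All of this persists under further admissible blow-ups. Apply resolution to $\ov Z$, blowing up the same centre in $Y$. Now $\ov Z$ is smooth, and
\[
G=\ov{\Delta\cap Z}\cup(\ov Z\smallsetminus Z)
\]
is a simple normal crossings divisor on it. For each $l$, at most one component of $\ov{\Delta_l\cap Z}$ passes through any given point.

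\medskip\noindent\textbf{Step 2: coordinates on the tube.}
Cover $\ov Z\cap\partial$ by finitely many small affine \'etale neighbourhoods $V$ refining the atlas. Fix one of them, with chart $c\colon P\to M(V_U)$, and let $J$ be the ideal of $\ov Z$. We may assume that there are functions $x_1,\dots,x_d$ on $V$, with $d=\dim Y-r$, that restrict to \'etale coordinates on $\ov Z$. We choose them so that the components of $G$ meeting $V$ are distinct coordinate hyperplanes. Let $x_1,\dots,x_b$ define the components of $\ov Z\smallsetminus Z$.

Let $w_l$ be an equation for $E_l$. Modulo $J$, we may assume that
\[
z\equiv u\,x^{\mathbf a},\qquad\text{and}\qquad w_l\equiv x^{\mathbf a_l}x_{i(l)}\quad\text{or}\quad w_l\equiv u_l\,x^{\mathbf a_l}.
\]
Here $u$ and $u_l$ are units. The monomials $x^{\mathbf a}$ and $x^{\mathbf a_l}$ involve only $x_1,\dots,x_b$, and $x^{\mathbf a}$ involves all of them. The indices $i(l)>b$ are distinct, and in the first form for $w_l$ we have absorbed a unit into $x_{i(l)}$.

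Let $\cA$ be the coordinate ring of the tube over $V$. After inverting $z$, the ideal $J$ is generated by $\alpha c(P\smallsetminus\{0\})$. Hence there is an $a$, independent of $\mu$, such that $J\subset z^{\mu-a}\cA$. Let $\nu$ bound the entries of all the $\mathbf a_l$. We take $\mu$ large enough that, for each of the finitely many $V$,
\begin{equation}\label{eq:thin}
J\subset z^{\nu+2}\cA.
\end{equation}

Then $z(1-z\rho)=u\,x^{\mathbf a}$ for some $\rho\in\cA$. Put $\cA'=\cA[(1-z\rho)^{-1}]$, which defines a neighbourhood of the locus $z=0$. In $\cA'$, the element $z$ is a unit multiple of $x^{\mathbf a}$, so each $x^{\mathbf a_l}$ divides $z^\nu$. By \eqref{eq:thin}, we can write $w_l=x^{\mathbf a_l}w'_l$ with
\[
w_l'\equiv x_{i(l)}\quad\text{or}\quad w'_l\equiv u_l\pmod{z^2\cA'}.
\]
In the second case $w_l'$ is a unit along $z=0$. Put $\xi_{i(l)}=w'_l$ for each $l$ of the first kind, and put $\xi_i=x_i$ for all other indices $i$. We obtain a strict morphism
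\[
\Phi=(\alpha c^\mu,\xi)\colon\Spec\cA'\longrightarrow\AA_P\times\AA^d.
\]

\medskip\noindent\textbf{Step 3: $\Phi$ is \'etale along $z=0$.}
Let $\tau$ be a closed point with $z(\tau)=0$. It maps to a point of $\ov Z$. The ring $\cA$ is generated by $\cO(V)$ and the image of $k[P]$. So the fibre of $\Omega_{\cA'/k[P]}$ at $\tau$ is spanned by the $dx_i$ and by the differentials of elements of $J$.

Elements of $z^2\cA'$ have vanishing differential at $\tau$. By \eqref{eq:thin}, the elements of $J$ therefore contribute nothing, and $d\xi_i=dx_i$ at $\tau$. Thus $\Phi$ is unramified at $\tau$, and it induces a surjection of strictly henselian local rings.

The ring of $\AA_P\times\AA^d$ is a normal domain of dimension $r+d$. The ring at $\tau$ also has dimension $r+d$, because $T$ is a variety birational to $Y$. The surjection is therefore an isomorphism, and $\Phi$ is \'etale at $\tau$.

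\medskip\noindent\textbf{Step 4: the divisor.}
Near $z=0$, the closure of $\Delta_l$ is either empty or the hyperplane $\xi_{i(l)}=0$. The set $T\smallsetminus U$ is the union of the preimages of the components of $\ov Z\smallsetminus Z$. Each of these preimages is locally a single hyperplane $\xi_i=0$ with $i\leq b$, so the same is true of its irreducible components. Hence the triple is good along $T\smallsetminus U$, and it is good on $U$ by hypothesis.
\end{proof}

\subsection{Proofs of the toroidal theorems}

\begin{proof}[Proof of Theorem \ref{thm:good}]
Induct on the maximal rank $r$. For $r=0$ the statement is resolution of singularities. For $r\geq1$, take the tube $T\subset Y_1$ of Proposition \ref{prop:goodtube}.

Each stalk of $\ov N$ over $T\smallsetminus U$ is the quotient of some $P_i$ by a face, where $V_i$ meets $Z$. The monoid $P_i$ is a stalk of $\ov M$, and by log smoothness so are all its quotients by faces. In case (i), the log structure $N$ is Zariski. In case (ii), it has free stalks, and it is unramified over $Y$ by Proposition \ref{prop:tube}.

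We may therefore apply the induction hypothesis to $T\smallsetminus Z_T\subset Y_1\smallsetminus Z_T$, with the divisor $\ov\Delta\cup(T\smallsetminus U)$. Glue the result to $T$ as in the proof of Proposition \ref{prop:multiple}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:toroidal}]
Embed $\ul X$ in a proper variety $Y$ by Nagata's theorem, or use the given one. Apply case (i) of Theorem \ref{thm:good} with $\Delta=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nc}]
Let $M$ be the divisorial log structure of $D\cap U$. The stalks of $\ov M$ on $Z_r$ are free on the fibres of $H_r$. We first show that condition (2) holds exactly when $M$ is unramified over $Y$.

Assume (2), and let $R$ be a strictly henselian valuation ring over $Y$ whose generic point maps to $Z_r$. By properness, $\Spec R$ maps to $W_r$. The extension of $H_r$ splits over $R$, so $\ov M$ is constant on $\Spec K$.

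Conversely, assume that $M$ is unramified, and apply the definition to the strict henselizations of $W_r$ at points of codimension one. It follows that the normalization of $W_r$ in $H_r$ is \'etale in codimension one. It is then \'etale by Zariski--Nagata purity.

Now assume (1). The normal crossings divisor $\ov{D\cap U}$ defines an extension of $M$ to $Y'$. So $M$ is unramified over $Y$, by Theorem \ref{thm:nagata} applied with the trivial log structure on $Y$.

Finally, if $M$ is unramified, apply case (ii) of Theorem \ref{thm:good} with $\Delta=\emptyset$. The local models are $\AA_{\NN^s}\times\AA^d$, which are smooth. In each of them, $\ov{D\cap U}\cup(Y'\smallsetminus U)$ is a union of coordinate hyperplanes. This gives (1).
\end{proof}

\end{document}
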